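\documentclass[11pt]{amsproc}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{{\mathbf F}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}

\title{Laws for finite groups and their composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thom proved that the groups of order at most $n$ satisfy a common law of length $o(n)$. We extend this to all groups of order at most $2^{n^c}$ whose non-abelian composition factors have order at most $n$, a range that is optimal up to the value of $c>0$. For the groups of order exactly $n$ we obtain a common law of length $O(n^{1/3})$, which is best possible. For the solvable groups of order at most $n$ we lower the exponent in Thom's bound $O(\log(n)^{9/2})$ to a number smaller than $2$.
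\end{abstract}

\maketitle

\section{Introduction}

Let $\F_2$ be the free group with basis $a,b$. A non-trivial element $w\in\F_2$ is called a \emph{law} for a group $G$ if $w(g,h)=1$ for all $g,h\in G$. For a family $\cG$ of groups, we write $\ell(\cG)$ for the least length of a common law for its members. If $\cG$ consists of all groups of order at most $n$, this function of $n$ is essentially inverse to the residual finiteness growth of $\F_2$, introduced by Bou-Rabee \cite{BR}. Groups of Lie type have been studied by Hadad \cite{Had} and Bradford--Thom \cite{BT2}, and symmetric groups by Kozma--Thom \cite{KT}.

The main theorem of \cite{Thom} provides a law of sublinear length for the groups of order at most $n$. Our purpose is to show that the bound $n$ is needed only for the composition factors, while the order of the group itself matters very little. For integers $60\le n\le N$, let $\cG(n,N)$ be the family of groups of order at most $N$ whose non-abelian composition factors have order at most $n$, and put $t=\log(N)/\log(n)$. We prove that
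$$\ell(\cG(n,N))=O\big(n^{2/3}\log(n)^3\,t^C\big)$$
for an absolute constant $C$. This is smaller than Thom's bound even when $N=2^{n^c}$ for a suitable $c>0$. For the members of $\cG(n,N)$ of any one order, we prove the bound $O(n^{1/3}t^C)$, and this is optimal up to the value of $C$. In particular, the groups of order $n$ have a common law of length $O(n^{1/3})$.

These statements form Theorem \ref{main} in the last section. They come from a general result, Theorem \ref{transfer}, which turns a law for any family of simple groups into a law for the groups composed of them. On the way we show that the solvable groups of order at most $n$ have a common law of length $O(\log(n)^{\gamma})$ with $\gamma<2$. The exponent in \cite{Thom,BT} is $9/2$.

For the groups of order at most $n$, the bound $O(n^3)$ of Bou-Rabee--McReynolds \cite{BM} was lowered to $O(n^{3/2})$ by Kassabov--Matucci \cite{KM} and to $O(n\log\log(n)^{9/2}/\log(n)^2)$ by Thom \cite{Thom}. Bradford and Thom \cite{BT} then obtained $O(n^{2/3}\log(n)^3\log^*(n)^2)$, and we use their estimate for simple groups. In \cite{Thom,BT}, the cost of the solvable radical is absorbed by noting that a large radical forces a small semi-simple quotient. This is no longer true when $N$ is much larger than $n$. We work instead with a perfect normal subgroup that carries all the large composition factors, and we show that its radical has a short law. Like those papers, we use the classification of finite simple groups, except in the solvable case.

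We do not improve the exponent $2/3$ for the family of all groups of order at most $n$. There the best lower bound remains $\Omega(n^{1/3})$. We return to this after Theorem \ref{main}.

\section{Preliminaries}

Logarithms are to base $2$, and implied constants are absolute. The length of $w\in\F_2$ is denoted by $|w|$, and $Z(G,w)$ is the set of pairs in $G$ on which $w$ vanishes. Laws pass to subgroups, quotients and direct products.

Let $u,v\in\F_2$ be non-trivial. The centralizer of $u$ is cyclic and malnormal, so one of $v,v^a,v^b$ does not commute with $u$. Recall also that two non-commuting elements of $\F_2$ generate a free group of rank two. We need a weighted form of the commutator lemma of \cite{Had,KM,KT}.

\begin{lemma}\label{union}
Given non-trivial $w_1,\dots,w_m\in\F_2$, there is a non-trivial $w\in\F_2$ such that $Z(G,w)\supseteq\bigcup_i Z(G,w_i)$ for every group $G$, and
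$$|w|^{1/2}\le 4\sum_{i=1}^m|w_i|^{1/2}.$$
\end{lemma}

\begin{proof}
Put $S=\sum_i|w_i|^{1/2}$ and $d_i=\lceil\log(S/|w_i|^{1/2})\rceil$. Since $\sum_i2^{-d_i}\le1$, there is a rooted binary tree with $m$ leaves whose $i$-th leaf has depth at most $d_i$. Label this leaf by $w_i$. If the children of a vertex have labels $u$ and $v$, label the vertex by a non-trivial commutator $[u,v^x]$ with $x\in\{1,a,b\}$. It vanishes wherever $u$ or $v$ does, and
$$|[u,v^x]|+4\le2(|u|+4)+2(|v|+4).$$
Hence the label $w$ of the root satisfies $|w|\le\sum_i2^{d_i}(|w_i|+4)\le10S^2$.
\end{proof}

The next lemma is from \cite{Thom}, in the form stated in \cite{BT}.

\begin{lemma}\label{ext}
Given non-trivial $u,v\in\F_2$, there is a word of length at most $|u||v|$ that is a law for $G$ whenever $G$ has a normal subgroup $H$ such that $u$ is a law for $H$ and $v$ is a law for $G/H$.
\end{lemma}

\begin{proof}
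We may take $v$ cyclically reduced. If $v$ is a power of one generator, let $v'$ be the same power of the other. Otherwise let $v'$ be the cyclic rotation of $v$ by one letter. Then $v'$ is a law for $G/H$ and does not commute with $v$. The word $u(v,v')$ is as required.
\end{proof}

In particular, the groups of derived length at most $d$ have a common law of length at most $4^d$. We also use Kaloujnine's theorem: a group of automorphisms that acts trivially on all factors of a normal series of length $s$ is nilpotent of class less than $s$. Thus a perfect group that acts trivially on all factors of a normal series acts trivially on the whole group.

\section{Nilpotent and solvable groups}

By Elkasapy--Thom \cite[Theorem 2.2]{ET}, the nilpotent groups of class at most $c$ have a common law of length $O(c^{3/2})$. For solvable groups we need two classical facts about linear groups, see \cite{New} and \cite[\S\S19--20]{Sup} respectively.

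\begin{enumerate}
\item[(S1)] A solvable subgroup of $\GL_d(p)$ has derived length $O(\log(2d))$.
\item[(S2)] Let $H$ be a maximal solvable subgroup of $\GL_d(p)$ that is irreducible and primitive. Then there are a factorization $d=ef$ and normal subgroups $Z\le E\le B$ of $H$ with the following properties, where $q=p^f$. The group $Z$ is cyclic of order $q-1$, and $H/B$ is cyclic of order at most $f$. The group $E/Z$ is abelian of order $e^2$ and is a faithful completely reducible module for $B/E$. Every prime divisor of $e$ divides $q-1$.
\end{enumerate}

A maximal chain of block systems for a transitive permutation group $X$ gives primitive groups $\Pi_1,\dots,\Pi_s$, the \emph{primitive components} of $X$, whose degrees multiply to the degree of $X$. The kernels of the actions on these block systems form a normal series whose $i$-th factor embeds in a direct power of $\Pi_i$. We write $\exp(X)$ for the exponent of $X$.

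\begin{lemma}\label{exponent}
A solvable primitive permutation group $\Pi$ of degree $k\ge2$ satisfies $\exp(\Pi)<k^2$.
\end{lemma}

\begin{proof}
We use induction on $k$. The induction hypothesis has two consequences. A solvable transitive group of degree $i<k$ has exponent at most $i^2$, as its primitive components show. A solvable group with a faithful completely reducible module of order $v<k$ has exponent at most $v^2$, since each irreducible summand gives a primitive affine group.

Write $\Pi=V\rtimes H$, where $|V|=k=p^d$ and $H\le\GL_d(p)$ is irreducible. Suppose that $H$ is imprimitive. Then $\Pi$ embeds in $(U\rtimes H_0)\wr P$, where $H_0$ is solvable and irreducible on $U$, the group $P$ is solvable and transitive of degree $i\ge2$, and $|U|^i=k$. Hence $\exp(\Pi)<|U|^2i^2\le k^2$.

If $H$ is primitive, we may enlarge it so that (S2) applies. Then $k=q^e$ and
$$\exp(\Pi)\le pf(q-1)\exp(B/Z)<q^2\exp(B/Z).$$
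So it suffices to show that $\exp(B/Z)\le q^{2e-2}$. This is clear for $e=1$. For $e\ge2$ we have $q\ge3$ and $e^2<k$. It follows that $\exp(B/Z)\le e_0e^4$, where $e_0$ is the product of the primes dividing $e$. For $e\ge5$ we use $e^5\le9^{e-1}$. For $e=4$ we use $512\le3^6$. For $e=3$ we have $q\ge4$, and we use $243\le4^4$. For $e=2$, the number $q$ is odd and $B/E\le\GL_2(2)$, so $\exp(B/Z)\le12$. This suffices unless $q=3$, in which case the first inequality in the display gives $\exp(\Pi)\le72<k^2$.
\end{proof}

Each primitive component can now be dealt with either by a power or by an iterated commutator. Consecutive powers merge into a single power, and this keeps the number of cases small.

\begin{lemma}\label{solperm}
There is a constant $\gamma\in(3/2,2)$ such that the solvable permutation groups of degree at most $m$ have a common law of length $O(m^\gamma)$.
\end{lemma}

\begin{proof}
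It is enough to treat large $m$ and transitive groups $X$. Let $\Pi_1,\dots,\Pi_s$ be the primitive components of $X$ and let $k_1,\dots,k_s$ be their degrees. By (S1), a solvable primitive group of degree $k$ has derived length $O(\log\log(4k))$. Choose constants $c$ and $D_0\ge2$ so that this length is at most $c\log(k)$ for all $k\ge2$, and at most $\frac14\log(k)$ for $k>D_0$.

If the product of those $k_i$ that are at most $D_0$ does not exceed $m^{1/(4c)}$, then $X$ has derived length at most $\frac12\log(m)$. All such groups have a common law of length at most $m$. Assume from now on that this product is larger. By Lemma \ref{exponent}, there is a constant $\eta>0$ with $\exp(\Pi_i)\le k_i^{2-\eta}$ whenever $k_i\le D_0$. Put $\delta=\eta/(4c)$.

Fix a large integer $J$ and integers $D_1,\dots,D_J$ with $\log(D_{j+1})\ge JD_j$ for $0\le j<J$. For some $j<J$, the product of the $k_i$ lying in $(D_j,D_{j+1}]$ is at most $m^{1/J}$. Mark the components of degree greater than $D_{j+1}$. Their number $r$ satisfies $rD_j\le\log(m)/J$. Let $d_1,\dots,d_r$ be their derived lengths, in order. The unmarked components form $r+1$ possibly empty runs. Let $e_0,\dots,e_r$ be the products of the exponents of the components in these runs. We call
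$$(e_0,d_1,e_1,\dots,d_r,e_r)$$
the \emph{profile} of $X$. By Lemma \ref{ext}, there is a law for $X$ that depends only on the profile and has length at most
$$e_0\cdots e_r\cdot4^{d_1+\dots+d_r}\le\prod_{k_i\le D_0}k_i^{2-\eta}\prod_{k_i>D_0}k_i^2\le m^{2-\delta}.$$

We count the profiles that arise for given $j$ and $r$. Write $e_i=e_i'e_i''$, where $e_i'$ is the contribution of the components of degree at most $D_j$. Only primes up to $D_j$ divide $e_i'$. Their multiplicities in $e_0',\dots,e_r'$, together with $d_1,\dots,d_r$, form a list of non-negative integers with sum at most $2\log(m)$. This list has at most $(r+1)D_j\le2\log(m)/J$ entries when $m$ is large. The usual bound for binomial coefficients shows that there are at most $m^{O(\log(J)/J)}$ such lists. Moreover $e_0''\cdots e_r''\le m^{2/J}$. The number of lists of $r+1$ positive integers with product at most $x$ is at most $x^2\zeta(2)^{r+1}$, so there are at most $2m^{5/J}$ choices for the $e_i''$.

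Summing over $j$ and $r$, we find at most $m^{O(\log(J)/J)}$ profiles. Lemma \ref{union} combines their laws with the law from the first case into one of length $O(m+m^{2-\delta+O(\log(J)/J)})$. Since $\delta$ does not depend on $J$, the claim follows on taking $J$ large.
\end{proof}

Next, let $H\le\GL_d(p)$ be solvable and irreducible, where $d\le m$ and $p$ is any prime. Then $H$ embeds in $H_0\wr P$, where $H_0\le\GL_s(p)$ is solvable, irreducible and primitive, and $P$ is a solvable permutation group of degree $d/s$. Suppose that $2^i\le s<2^{i+1}$. Apply (S2) to a maximal solvable overgroup of $H_0$. The group $B/E$ embeds in a product of linear groups of degree at most $2\log(s)$. By (S1), the derived length of $H_0$ is therefore $O(\log(i+2))$. So all groups $H$ with the same $i$ have a common law of length $O(2^i(m/2^i)^\gamma)$. The square roots of these lengths have sum $O(m^{\gamma/2})$. By Lemma \ref{union}, all the groups $H$ have a common law of length $O(m^\gamma)$.

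Combining this law directly with a law for the Fitting subgroup, as in \cite{Thom}, would cost a further factor $m^{3/2}$. We avoid this loss by a recursion. For real $m\ge1$, let $f(m)$ be the least length of a common law for all solvable groups $A$ with $\Inn(X)\le A\le\Aut(X)$, where $X$ is a finite solvable group of composition length at most $m$.

Fix an integer $r\ge2$. Consider the $A$-invariant series of $X$ in which each factor either is an irreducible $A$-module or has composition length at most $m/r$, and choose a shortest one. Any two consecutive factors have total composition length greater than $m/r$, so there are fewer than $2r$ factors. The elements of $A$ that act trivially on all factors form a nilpotent normal subgroup of class less than $2r$. The quotient embeds in the product of the groups induced on the factors. Lemmas \ref{union} and \ref{ext} now give
$$f(m)\le C_0\,r^{3/2}\big(f(m/r)+m^\gamma\big),$$
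where $C_0$ is absolute and the term $f(m/r)$ is omitted if $m<r$. Since $\gamma>3/2$, we can fix $r$ with $C_0r^{3/2-\gamma}\le1/2$. Induction then yields $f(m)=O(m^\gamma)$. Finally, $X$ is a central extension of $\Inn(X)$, and we arrive at the following result.

\begin{proposition}\label{sol}
There is a constant $\gamma<2$ such that the finite solvable groups of composition length at most $m$ have a common law of length $O(m^\gamma)$. In particular, the solvable groups of order at most $n$ have a common law of length $O(\log(n)^\gamma)$.
\end{proposition}

\section{Semi-simple groups}

From now on, simple groups are finite and non-abelian.

\begin{proposition}\label{simple}
Let $60\le n\le N$ and $t=\log(N)/\log(n)$.
\begin{enumerate}
\item[(i)] The simple groups of order at most $n$ have a common law of length $O(n^{2/3}\log(n)^3)$.
\item[(ii)] For each positive integer $M\le N$, those among them whose order divides $M$ have a common law of length $O(n^{1/3}t^2)$.
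\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is \cite[Proposition 3.1]{BT}. For (ii), we first fix a prime $p$. The order of an element of $\PSL_2(q)$ divides $q-1$, $q$ or $q+1$. Apply Lemma \ref{union} to the words $a^{q-1},a^q,a^{q+1}$, for all powers $q$ of $p$ with $|\PSL_2(q)|\le n$. Summing a geometric series, we obtain a word of length $O(n^{1/3})$.

There are $O(\log(n)^2)$ other simple groups of order at most $n$ that are alternating, sporadic or of Lie type in characteristic $p$. Their elements have order $O(n^{1/4})$, see \cite[Section 4]{Thom}. By the divisor bound, only $n^{o(1)}$ different element orders occur. Lemma \ref{union} gives a common law of length $n^{1/4+o(1)}$ for these groups. Hence each characteristic can be dealt with by one word of length $O(n^{1/3})$.

By (i), the simple groups of order at most $n^{1/3}$ also have a common law of length $O(n^{1/3})$. A simple group $T$ of Lie type in characteristic $p$ has a Sylow $p$-subgroup of order at least $|T|^{1/3}$, by the order formulas. If $|T|>n^{1/3}$ and $|T|$ divides $M$, then the $p$-part of $M$ exceeds $n^{1/9}$. This holds for at most $9t$ primes $p$, and Lemma \ref{union} completes the proof.
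\end{proof}

We also need to control permutations of simple factors. Put $\sigma(x)=\ell(\{\Sym(\lfloor x\rfloor)\})$ for real $x\ge1$. We use the following two theorems.

\begin{enumerate}
\item[(P1)] (Guest--Spiga \cite{GS}.) Let $X$ be a primitive permutation group of degree $k$. Either every element of $X$ has order at most $k$, or $\Alt(s)^j\le X\le\Sym(s)\wr\Sym(j)$ and $k=\binom{s}{h}^j$, for some $s\ge5$, $j\ge1$ and $1\le h\le s/2$.
\item[(P2)] (Buci\'c--He--Ku\v cer\'ak, as stated in \cite[Theorem A.17]{XR}.) Every connected Cayley graph of $\Alt(k)$ has diameter $k^{O(1)}$.
\end{enumerate}

The proof of the next lemma follows the scheme of Kozma--Thom \cite{KT}, with (P2) as the diameter bound and with Lemma \ref{union} in the recursion.

\begin{lemma}\label{sym}
There is a constant $\alpha$ such that $\sigma(m)\le m^\alpha$ for all $m\ge1$.
\end{lemma}

\begin{proof}
We claim that, for some constant $\beta$ and every integer $D\ge2$, there is a non-trivial word $v_D$ of length at most $D^\beta\sigma(2\sqrt D)$ that vanishes on every pair generating a primitive group $X$ of degree $k\le D$. By Lemma \ref{union}, we may treat the cases of (P1) separately.

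In the first case, we combine $a,a^2,\dots,a^D$. In the second case with $(h,j)\ne(1,1)$, we have $s\le2\sqrt D$ and $j\le\log(D)$. Since ${\rm lcm}(1,\dots,\lfloor\log(D)\rfloor)\le D^2$, Lemma \ref{ext} gives a common law of length at most $D^2\sigma(2\sqrt D)$.

It remains to consider $X=\Alt(k)$ and $X=\Sym(k)$. By (P2), the Cayley graph of $X$ has diameter $D^{O(1)}$. (For $\Sym(k)$, apply (P2) to the Schreier generators of $\Alt(k)$.) The spectral gap of the lazy random walk is at least a constant divided by the square of the diameter \cite{DS}. So, after a suitable number $D^{O(1)}$ of steps, the lazy random walk on $\F_2$ produces a word $u$ that takes each value in $X$ with probability at least $1/(2|X|)$. We may also assume that $u=1$ in $\F_2$ with probability at most $1/(4D)$. Cycles of length $k$ or $k-1$ make up a proportion at least $1/D$ of $X$. Thus, with probability at least $1/(4D)$, the word $u$ is non-trivial and its value has order at most $D$. There are at most $D(D!)^2$ generating pairs to consider, so some list of $O(D^2\log(D))$ non-trivial words contains such a word for each pair. Combining their first $D$ powers by Lemma \ref{union} proves the claim.

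We now argue by induction on the integer $m$, starting from $\sigma(1)=1$. A law for $\Sym(m)$ can be checked orbit by orbit, so it suffices to consider pairs that generate a transitive group of degree between $2$ and $m$. Such a group acts primitively on a system of $k$ blocks, where $2^i\le k<2^{i+1}$ for some $1\le i\le\log(m)$. The word $v=v_{2^{i+1}}$ and its conjugates take values that preserve every block. Substitute $v$ and a non-commuting conjugate $v^x$, with $x\in\{a,b\}$, into a shortest law for $\Sym(\lfloor m/2^i\rfloor)$. The result is non-trivial and vanishes on the pair. Hence
$$\sigma(m)^{1/2}\le4\sum_{1\le i\le\log(m)}\big(3\,|v_{2^{i+1}}|\,\sigma(m/2^i)\big)^{1/2}.$$
For $i\le5$ the length of $v_{2^{i+1}}$ is bounded, and for $i\ge6$ we have $2\sqrt{2^{i+1}}\le2^{3i/4}<m$. By induction, the right-hand side is at most
$$C_1m^{\alpha/2}\sum_{i\ge1}2^{(\beta-\alpha/8)i},$$
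where $C_1$ does not depend on $\alpha$. This is at most $m^{\alpha/2}$ once $\alpha$ is large enough.
\end{proof}

By Schreier's conjecture, which follows from the classification, the outer automorphism group of a simple group is solvable of derived length at most $3$. An automorphism of a product of simple groups permutes the factors. Two applications of Lemma \ref{ext} therefore give the following.

\begin{proposition}\label{semi}
Let $\cT$ be a family of simple groups with $\ell(\cT)\le\lambda$. The groups $\Aut(T_1\times\dots\times T_j)$ with $T_i\in\cT$ and $j\le m$ have a common law of length at most $64\lambda\,\sigma(m)$.
\end{proposition}

This applies to semi-simple groups, that is, to finite groups with trivial solvable radical, because such a group embeds in the automorphism group of its socle.

\section{General case}

We first combine Propositions \ref{sol} and \ref{semi} in the manner of \cite{Thom}, by applying Lemma \ref{ext} to the solvable radical.

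\begin{lemma}\label{crude}
Let $\cT$ be a family of simple groups with $\ell(\cT)\le\lambda$. The finite groups of composition length at most $m$ whose non-abelian composition factors lie in $\cT$ have a common law of length $O(\lambda\,m^2\sigma(m))$.
\end{lemma}

For groups of order at most $N$, this loses a power of $\log(N)$. We now reduce the loss to a power of $\log(N)/\log(\lambda)$.

\begin{theorem}\label{transfer}
There is an absolute constant $C_2$ with the following property. Let $2\le\lambda\le N$, and let $\cT$ be a family of simple groups with $\ell(\cT)\le\lambda$. Then the groups of order at most $N$ whose non-abelian composition factors lie in $\cT$ have a common law of length
$$O\left(\lambda\left(\frac{\log(N)}{\log(\lambda)}\right)^{C_2}\right).$$
\end{theorem}

\begin{proof}
Put $m=\log(N)$, $s=m/\log(\lambda)$ and $k=\lambda^{1/6}$. If $s\ge\log(\lambda)$, then $m\le s^2$, and Lemmas \ref{crude} and \ref{sym} give the result. So we may assume that $m\le\log(\lambda)^2$. Bounded $\lambda$ now means bounded $N$, so we may also assume that $\lambda$ is large enough to ensure $m^2\le k$. All words constructed below depend only on $\cT$, $\lambda$ and $N$.

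Call a simple group \emph{large} if it has no proper subgroup of index at most $k$. A large group $T$ is not a section of a permutation group of degree at most $k$. Otherwise, choose such a permutation group of least order that maps onto $T$. The stabilizer of a moved point then maps onto a proper subgroup of $T$ of index at most $k$, which is impossible.

Let $G$ be one of the groups in the statement. Let $K$ be the smallest normal subgroup such that $G/K$ has no large composition factor. The subgroup of $K$ defined in the same way is normal in $G$, and hence equals $K$. So every non-trivial quotient of $K$ has a large composition factor. It follows that
\begin{equation}\label{trivial}
\text{$K$ is perfect, and every action of $K$ on at most $k$ points is trivial.}
\end{equation}
Let $R$ be the solvable radical of $K$. It is normal in $G$.

\medskip
\emph{Step 1: a law for $G/K$.}
Each non-abelian composition factor of $G/K$ is a primitive group of degree at most $k$. By (P1), either its elements have order at most $k$, or it is an alternating group $\Alt(j)$. In the latter case $2^j\le j!/2\le N$, so $j\le m$. These factors thus have a common law of length $O(k^3+\sigma(m))$. By Lemma \ref{crude}, the group $G/K$ satisfies a law of length
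$$O\big((\lambda^{1/2}+\sigma(m))\,m^2\sigma(m)\big)=O(\lambda).$$

\medskip
\emph{Step 2: a law for $G/R$.}
The socle of the semi-simple group $K/R$ has at most $m$ simple factors, and $K$ normalizes each of them by \eqref{trivial}. Since $K$ is perfect, Schreier's conjecture shows that $K/R$ equals its socle. The simple factors are then quotients of $K$, so they are large. In particular they have order greater than $k$, and there are at most $m/\log(k)=6s$ of them.

As $K/R$ has trivial center, $G/R$ embeds in $G/K\times\Aut(K/R)$. By Step 1, Proposition \ref{semi} and Lemma \ref{union}, it satisfies a law of length $O(\lambda\,\sigma(6s))$.

\medskip
\emph{Step 3: the group $Q=[K,R]$ centralizes every chief factor $W$ of $K$ below $R$.}
The group $W$ is an irreducible $\Fb_pK$-module of dimension at most $m$, for some prime $p$. Over the algebraic closure of $\Fb_p$, it is a direct sum of Galois conjugate irreducible modules. Let $U$ be one of these. Then $Y=K/C_K(W)$ acts faithfully on $U$. By \eqref{trivial}, this action is primitive. By Clifford's theorem, every abelian normal subgroup of $Y$ therefore lies in the center $Z$, which consists of scalars.

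We show that $Z$ is the solvable radical of $Y$. If not, there is a normal subgroup $E>Z$ of $Y$ with $E/Z$ abelian. The center of $E$ is abelian and normal in $Y$, so it equals $Z$. Each $e\in E$ is a common eigenvector for the conjugation action of $E$ on ${\rm End}(U)$, and elements in different cosets of $Z$ have different eigencharacters. Coset representatives are thus linearly independent, which gives $|E/Z|\le m^2\le k$. By \eqref{trivial}, the perfect group $K$ acts trivially on $E/Z$. It also acts trivially on $Z$, and hence on $E$. This contradicts $E>Z$. So the image of $R$ in $Y$ is central, as claimed.

\medskip
\emph{Step 4: a law for $R$.}
Take a series of $R$ whose factors are chief factors of $K$. At most $6s$ of them have order greater than $k$, and $K$ centralizes the others by \eqref{trivial}. Merge each maximal run of consecutive factors of the latter kind into a single factor. Since $K$ is perfect, it centralizes the merged factors too. Together with Step 3, this gives a normal series of $R$ of length at most $12s+1$ whose factors are all centralized by $Q$. As $Q\le R$, the group $Q$ is nilpotent of class at most $12s+1$. The quotient $R/Q$ is abelian, so $R$ satisfies a law of length $O(s^{3/2})$.

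\medskip
By Lemma \ref{ext}, the words from Steps 2 and 4 give a law for $G$ of length $O(\lambda\,s^{3/2}\sigma(6s))$. Lemma \ref{sym} completes the proof.
\end{proof}

Some power of $\log(N)/\log(\lambda)$ is necessary. To see this, we add multiplicities to the degree argument used for $\SL_2(q)$ in \cite{Had,KM}.

\begin{lemma}\label{lower}
For every prime power $q$ and every $j\ge1$, a law for $\SL_2(\Fb_q[x]/(x^j))$ has length at least $qj/4$.
\end{lemma}

\begin{proof}
For $i=1,2$, put
$$g_i=\begin{pmatrix}1&y^i\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y^i&1\end{pmatrix}\in\SL_2(\Fb_q[y]).$$
Let $w$ be a non-trivial reduced word. After merging adjacent factors of the same shape, $w(g_1,g_2)$ is a non-empty alternating product of upper and lower unitriangular matrices, with off-diagonal entries among $\pm y,\pm y^2,\pm(y-y^2)$. Apply the factors in turn to the standard basis vector moved by the rightmost one. The degree of the vector increases at each step, so the product is not the identity. Hence $w(g_1,g_2)-1$ has a non-zero entry $f(y)$, of degree at most $4|w|$. If $w$ is a law for $\SL_2(\Fb_q[x]/(x^j))$, then $x^j$ divides $f(z+x)$ for every $z\in\Fb_q$. Thus $\deg(f)\ge qj$.
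\end{proof}

Now let $60\le n\le N$ and $t=\log(N)/\log(n)$. We apply Theorem \ref{transfer} to the two families in Proposition \ref{simple}. We take $\lambda$ to be a large constant times $n^{2/3}\log(n)^3$ or $n^{1/3}t^2$ respectively, and we replace $N$ by $\max(N,\lambda)$. In both cases the ratio of logarithms in the theorem is $O(t)$.

For the lower bound, let $q\ge4$ be the largest power of $2$ with $q^3-q\le n$, and put $j=\max(1,\lfloor\log(N)/\log(q^3)\rfloor)$. Then $q\ge n^{1/3}/2$ and $j\ge t/3$. The group in Lemma \ref{lower} has order $(q^3-q)q^{3(j-1)}\le N$, and its only non-abelian composition factor is $\SL_2(q)$. This establishes our main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all integers $60\le n\le N$, with $t=\log(N)/\log(n)$.
\begin{enumerate}
\item[(i)] There is a non-trivial word in $\F_2$ of length
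$$O\big(n^{2/3}\log(n)^3\,t^C\big)$$
that is a law for every group of order at most $N$ whose non-abelian composition factors have order at most $n$.
\item[(ii)] For every positive integer $M\le N$, the groups in {\rm (i)} whose order divides $M$ have a common law of length $O(n^{1/3}t^C)$. In particular, all groups of order $n$ have a common law of length $O(n^{1/3})$.
\item[(iii)] One of the groups in {\rm (i)} has no law of length less than $n^{1/3}t/24$.
\end{enumerate}
\end{theorem}

For $N\le2^{n^c}$ with $c=1/(4C)$, the length in (i) is $O(n^{11/12}\log(n)^3)$. By (iii), no sublinear bound is possible if $c>2/3$. For $N\le n^A$ with $A$ fixed, (i) gives a constant multiple of $n^{2/3}\log(n)^3$, and (ii) and (iii) agree up to a constant factor.

The recent diameter bound (P2) enters only through Lemma \ref{sym}. If one uses the bound $\log\sigma(m)=O(\log(m)^4\log\log(m))$ of \cite{KT} instead, the same proofs give Theorem \ref{main} with $2^{O(\log(2t)^5)}$ in place of $t^C$. Thus neither the results for $N\le n^A$ nor Proposition \ref{sol} depend on (P2).

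The main problem left open is the correct exponent for the family of all groups of order at most $n$, which lies between $1/3$ and $2/3$. The simple groups in this family already require length $\Omega(n^{1/3})$. By Theorem \ref{transfer}, the shortest law for the whole family is therefore within a constant factor of the shortest law for its simple members, so any further progress must come from the simple groups. For solvable groups, Proposition \ref{sol} and the case $q=2$ of Lemma \ref{lower} show that the correct exponent of $\log(n)$ is at least $1$ and less than $2$. We do not know its value.

\end{document}
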